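\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amscd}
\usepackage{charter,eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Aut{\mathrm{Aut}}
\def\PG{\mathbf{PG}}
\def\eop{\hspace*{\fill}$\blacksquare$}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\QQ}{\mathbb{Q}}

\title[Decomposition of covers]{Covers of generalized quadrangles: a short proof of the decomposition theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of J. A. Thas and K. Thas on covers of the geometry of subtended ovoids, and of their answer to a question of Cardinali and Sastry. All of these follow from one proposition, which reads off an automorphism of the subquadrangle directly from a cover. The theory rests on the natural projection being a cover; in an appendix we show that this is not automatic, and that the theorems fail without it.
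\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize
\tableofcontents
}

\section{Introduction}

In \cite{TT}, J. A. Thas and K. Thas consider a thick generalized quadrangle $\mS$, finite or infinite, with a thick full subquadrangle $\mS'$ which is a geometric hyperplane. They compare the affine quadrangle $\mA = \mS \setminus \mS'$ with the geometry $\mE$ of subtended ovoids and rosettes of $\mS'$, by means of the natural projection $\pi: \mA \to \mE$, which they call the canonical cover. The motivation came from Cardinali and Sastry \cite{CS}, who had asked whether, for $\mQ(4,2^n)$ inside $\mQ(5,2^n)$, all $2$-covers $\mA \to \mE$ differ from $\pi$ by an automorphism of $\mA$. The main result of \cite{TT} is the following criterion.

\begin{theorem}[Higher decomposition]
\label{higher}
Let $\mS$, $\mS'$ be as above, with $\pi: \mA \to \mE$ a cover. The following are equivalent.
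\begin{itemize}
\item[{\rm (i)}] Each cover $\gamma: \mA \to \mE$ has the form $\pi \circ \beta$ with $\beta \in \Aut(\mA)$.
\item[{\rm (ii)}] Each automorphism of $\mE$ is induced by an automorphism of $\mS$.
\end{itemize}
\end{theorem}

It comes with a companion on the side of $\mE$.

\begin{theorem}[Lower decomposition]
\label{lower}
In the same situation, for each cover $\gamma: \mA \to \mE$ there is exactly one $\alpha \in \Aut(\mE)$ with $\gamma = \alpha \circ \pi$.
\end{theorem}

The proof in \cite{TT} first shows that $\gamma$ and $\pi$ have the same fibers. It describes the fibers of $\pi$ by distances in $\mA$, lifts paths case by case, and then passes from points to lines \cite[4.2--4.6]{TT}. From $\alpha$ it next extracts an automorphism of $\mS'$ \cite[Remark 4.7]{TT}. The criterion is derived in \cite[\S 5]{TT} for $\beta \in \Aut(\mS)$; to allow $\beta \in \Aut(\mA)$ one also needs that $\mS$ can be recovered from $\mA$, for which see Pralle \cite{Pralle}. The answer to Cardinali and Sastry then uses a theorem of Brown \cite[Theorem 3.3]{Brown}, by which automorphisms of $\mE$ come from $\mS'$ in the doubly subtended case. A second proof of Theorem \ref{lower}, for finite quadrangles, goes through an auxiliary quadrangle \cite[\S\S 9--10]{TT}. The sequel \cite{TT2} quotes both theorems from \cite{TT}.

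Here we construct the automorphism of $\mS'$ first, directly from $\gamma$ (Proposition \ref{key}). Both theorems then take a few lines each. No fibers are compared, nothing is counted, and the results of Brown and Pralle are not needed. The transversal argument which opens our proof is taken from \cite[Remark 4.7 and Lemma 10.1]{TT}. What is new is that this argument needs no preparation, and that the partition given by a rosette does all the remaining work.

That $\pi$ is a cover is asserted without proof, for all pairs $(\mS,\mS')$, in \cite[Remark 3.2]{TT}. For this reason it is not listed as a hypothesis there, although it is part of the wording of \cite[Theorem 5.1]{TT}. We list it because {\em both theorems are false without it}: the appendix, which plays no role in the proofs, gives a countable counterexample. For finite quadrangles the hypothesis holds as soon as any cover $\mA \to \mE$ exists (Lemma \ref{finite}). So it then excludes only the pairs with no cover at all; for those, Theorem \ref{lower} and condition (i) are vacuous, and we make no claim about (ii).

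After fixing notation, we prove Theorem \ref{lower} in \S \ref{seclower} and Theorem \ref{higher} in \S \ref{sechigher}. In \S \ref{secCS} we return to the question of Cardinali and Sastry.

\medskip
\section{Definitions}

\subsection{Quadrangles}

In a {\em generalized quadrangle} (GQ) of order $(s,t)$, lines have $s+1$ points, points are on $t+1$ lines, two points are on at most one line, and a point outside a line is collinear with exactly one point of that line. The cardinals $s,t$ may be infinite, and the GQ is {\em thick} if $s,t \geq 2$. A point counts as collinear with itself. The lines are the maximal sets of pairwise collinear points, so a permutation of the points which preserves collinearity in both directions is an automorphism. An {\em ovoid} is a point set meeting each line exactly once.

\subsection{The subquadrangle}

Throughout, $\mS$ is a thick GQ of order $(s,t)$ and $\mS'$ is a proper thick subquadrangle which is {\em full} and a {\em geometric hyperplane}. This means that a line of $\mS$ either belongs to $\mS'$ together with all its points, or has exactly one point in $\mS'$. We write $\mP'$ for the point set of $\mS'$, and for $p \in \mP'$ we put
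\[
F(p) := \{ q \in \mP' \mid q \mbox{ is not collinear with } p \}.
\]

\medskip
\section{Covers}

\subsection{The two geometries}

The geometry $\mA$ consists of the points and lines of $\mS$ outside $\mS'$. For a line $L$ of $\mA$, we write $x \in L$ only for points $x$ of $\mA$; the remaining point of $L$ is its {\em base point} $b(L) \in \mP'$. A point $x$ of $\mA$ {\em subtends} the ovoid $\mO_x$ of $\mS'$ formed by the points of $\mP'$ collinear with $x$, and a line $L$ of $\mA$ gives the {\em rosette} $R_L := \{ \mO_x \mid x \in L\}$. These ovoids and rosettes are the points and lines of $\mE$, with membership as incidence. The surjection $\pi: \mA \to \mE$ is given by $x \mapsto \mO_x$ and $L \mapsto R_L$. We use three standard facts.

\begin{itemize}
\item[(A)] The map $b$ is a bijection from the lines through $x$ onto $\mO_x$.
\item[(B)] If $b(L) = p$, the sets $\mO_x \setminus \{p\}$ with $x \in L$ partition $F(p)$.
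\item[(C)] Any two points of $\mP'$ lie in a common set $F(r)$. Hence a nonempty subset of $\mP'$ which contains $F(p)$ whenever it contains $p$ is equal to $\mP'$.
\end{itemize}

Here (A) is the hyperplane property, and (B) says that a point of $\mP' \setminus \{p\}$ is collinear with exactly one point of $L$, counting $p$. For (C), thickness gives a line of $\mS'$ through any third point which misses the two given points, and then a point $r$ on this line collinear with neither.

By (B), distinct points of $L$ subtend distinct ovoids, which meet exactly in $b(L)$. So we may put $b(R_L) := b(L)$.

\subsection{Covers of $\mE$}

A {\em morphism} of geometries maps points to points and lines to lines, and preserves incidence. A morphism $\gamma$ is a {\em cover} if, for each point or line $X$, it maps the elements incident with $X$ bijectively onto those incident with $\gamma(X)$. It is a {\em $2$-cover} if moreover all fibers have size $2$. An automorphism $\widetilde{\alpha}$ of $\mS$ {\em induces} $\alpha \in \Aut(\mE)$ if it stabilizes $\mS'$ and $\alpha \circ \pi = \pi \circ \widetilde{\alpha}$ on $\mA$.

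Every cover $\mA \to \mE$ is surjective, because its image is closed under incidence and $\mE$ is connected. Indeed, if $p \in \mO_x \setminus \mO_y$, then $y$ is collinear with a point of $xp$ other than $p$, so that $x$ and $y$ are joined in $\mA$.

\medskip
\section{Factorization of covers, I --- lower decomposition}
\label{seclower}

In this section and the next, $\pi$ is a cover. Everything follows from the next result.

\begin{proposition}
\label{key}
For each cover $\gamma: \mA \to \mE$ there is a $g \in \Aut(\mS')$ such that $\gamma(x) = g(\mO_x)$ for all points $x$ of $\mA$.
\end{proposition}

{\em Proof}.\quad
Give each line $L$ of $\mA$ a second base point $c(L) := b(\gamma(L))$. As $\pi$ is a cover, (A) shows that $b$ maps the rosettes through a point $\mO$ of $\mE$ bijectively onto $\mO$. As $\gamma$ is a cover, it follows that
\begin{equation}
\label{pencil}
c \mbox{ is a bijection from the lines through } x \mbox{ onto } \gamma(x).
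\end{equation}

We claim that $c(L)$ determines $b(L)$. Suppose $c(L) = c(M) = p$ and $b(L) \ne b(M)$. Since $s \geq 2$, some $x \in L$ is not collinear with $b(M)$, and so a line $N \neq M$ joins $x$ to a point $y \in M$. The ovoids $\gamma(x)$ and $\gamma(y)$ are distinct members of $\gamma(N)$ and both contain $p$. Hence $c(N) = p = c(M)$, contradicting (\ref{pencil}) at $y$.

So $f(c(L)) := b(L)$ defines a map $f$ on the image of $c$. By (\ref{pencil}) and (A), it maps each $\gamma(x)$ bijectively onto $\mO_x$. Now let $p = c(L)$ and let $x$ run over $L$. By (B), the sets $\gamma(x) \setminus \{p\}$ partition $F(p)$, and their images $\mO_x \setminus \{f(p)\}$ partition $F(f(p))$. Therefore
\begin{equation}
\label{far}
f \mbox{ is defined on } F(p) \mbox{ and maps it bijectively onto } F(f(p)).
\end{equation}
By (\ref{far}) and (C), the domain and the image of $f$ are both $\mP'$, and $f$ is injective. Then (\ref{far}) says that $f \in \Aut(\mS')$. Take $g = f^{-1}$.
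\eop

\medskip
{\em Proof of Theorem \ref{lower}}.\quad
Let $g$ be as in Proposition \ref{key}, acting on ovoids and on sets of ovoids. We have $g(\mO_x) = \gamma(x)$, and so $g(R_L) = \{ \gamma(x) \mid x \in L \} = \gamma(L)$. As $\gamma$ is surjective, $g$ maps $\mE$ onto itself. It thus acts on $\mE$ as an automorphism $\alpha$ with $\gamma = \alpha \circ \pi$. Uniqueness holds because $\pi$ is surjective.
\eop

\medskip
\section{Factorization of covers, II --- higher decomposition}
\label{sechigher}

{\em Proof of Theorem \ref{higher}}.\quad
Assume (ii). A cover $\gamma$ equals $\alpha \circ \pi$ by Theorem \ref{lower}, and if $\widetilde{\alpha}$ induces $\alpha$, then $\gamma = \pi \circ \beta$ with $\beta$ the restriction of $\widetilde{\alpha}$ to $\mA$.

Assume (i), and let $\alpha \in \Aut(\mE)$. The cover $\alpha \circ \pi$ equals $\pi \circ \beta$ for some $\beta \in \Aut(\mA)$. Applied to this cover, Proposition \ref{key} gives $g \in \Aut(\mS')$ with $\mO_{\beta(x)} = g(\mO_x)$ for all $x$. In other words, $x$ is collinear with $p \in \mP'$ if and only if $\beta(x)$ is collinear with $g(p)$. So $\beta$ and $g$ together form an automorphism of $\mS$, and it induces $\alpha$.
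\eop

\medskip
\section{The question of Cardinali and Sastry}
\label{secCS}

In the finite case the hypothesis on $\pi$ need not be checked.

\begin{lemma}
\label{finite}
If $t$ is finite and some cover $\mA \to \mE$ exists, then $\pi$ is a cover.
\end{lemma}

{\em Proof}.\quad
The given cover is surjective, so each $\mO_x$ is on exactly $t+1$ rosettes. By (A), the $t+1$ lines through $x$ give distinct rosettes, hence all of them. By (B), $\pi$ is also bijective on the points of each line.
\eop

\begin{corollary}[\cite{TT}]
Let $\mS = \mQ(5,q)$ and let $\mS' = \mQ(4,q)$ be a hyperplane section, with $q$ any prime power. Then each cover $\gamma: \mA \to \mE$ equals $\pi \circ \widetilde{\alpha}$ for an automorphism $\widetilde{\alpha}$ of $\mS$ stabilizing $\mS'$.
\end{corollary}

{\em Proof}.\quad
By Lemma \ref{finite}, Proposition \ref{key} applies. If $\widetilde{\alpha} \in \Aut(\mS)$ extends $g$, then $\gamma(x) = g(\mO_x) = \mO_{\widetilde{\alpha}(x)}$, and so $\gamma = \pi \circ \widetilde{\alpha}$.

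It is classical that such an extension exists, and we recall why. Let $Q$ be the elliptic form on $V = \mathbb{F}_q^6$ defining $\mS$, and $W$ the hyperplane defining $\mS'$. Every automorphism of $\mQ(4,q)$ comes from a semilinear bijection $T$ of $W$, with field automorphism $\sigma$ say, such that $Q(Tw) = \lambda Q(w)^{\sigma}$ for a constant $\lambda \ne 0$ \cite[\S 4.6]{HVM}. All elliptic forms on $V$ are equivalent, so some $\sigma$-semilinear bijection $T_0$ of $V$ satisfies the same identity on $V$. Then $T_0^{-1}T: W \to V$ is an injective linear isometry. As the polar form of $Q$ is nondegenerate, Witt's theorem \cite[Theorem 7.4]{Taylor} extends it to an isometry $U$ of $V$, and $T_0U$ extends $T$.
\eop

\appendix
\section{The hypothesis on $\pi$ cannot be dropped}

The only purpose of this appendix is to show that Theorems \ref{higher} and \ref{lower} do not hold for arbitrary pairs $(\mS,\mS')$.

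\begin{theorem}
\label{counter}
There is a countable pair $(\mS,\mS')$ for which $\pi$ is not a cover, a cover $\gamma: \mA \to \mE$ exists, and $\Aut(\mE)$ is trivial.
\end{theorem}

Such a $\gamma$ has neither the form $\alpha \circ \pi$ nor the form $\pi \circ \beta$, since otherwise $\pi$ would be a cover. So lower decomposition fails, and in Theorem \ref{higher} condition (ii) holds while (i) does not.

We build $\mE$ first and $\mA$ afterwards. The method is free completion, as in Tits \cite{Tits}; for free completions which carry a morphism along, see \cite{GVM} and \cite[\S 7]{TT3}. Each geometry is the union of a sequence of finite ones, obtained by the operations listed below. We schedule these so that every operation is attempted infinitely often on each of the countably many choices of data which ever become available.

\subsection{The ovoids}

Let $\mS'$ be the symplectic quadrangle $\mW(\QQ)$. Its points are those of $\PG(3,\QQ)$, and the complements of the sets $F(p)$ are the planes. So $\Aut(\mS')$ is a subgroup of $\mathbf{PGL}_4(\QQ)$, and is countable. Following \cite{CS}, we now call any set $R$ of ovoids through $p$ a {\em rosette} with base point $b(R) = p$ if the sets $\mO \setminus \{p\}$, $\mO \in R$, partition $F(p)$. All ovoids and rosettes of $\mS'$ are infinite.

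\begin{lemma}
\label{rich}
There is a nonempty countable geometry $\mE$, whose points are ovoids of $\mS'$ and whose lines are rosettes of these ovoids, such that $\Aut(\mE)$ is trivial and the following hold for all points $\mO$ and lines $R$.
\begin{itemize}
\item[{\rm (a)}] Each $p \in \mO$ is the base point of a line through $\mO$.
\item[{\rm (b)}] There are distinct lines $R_1,R_2,\ldots$ through $\mO$ and distinct points $\mO_1,\mO_2,\ldots$ of $R$ with $\mO_i \in R_i$. If $b(R) \notin \mO$, the $b(R_i)$ are distinct as well.
\item[{\rm (c)}] If $b(R) \in \mO$, some line $R' \ne R$ through $\mO$ has at least two points in common with $R$.
\end{itemize}
\end{lemma}

{\em Proof}.\quad
At each stage we have a finite geometry, in which each line $R$ has a fixed base point $b(R) \in \mP'$, and each point $O$ has a {\em label} $[O]$. This is a finite set of pairwise noncollinear points of $\mS'$, which may grow. We maintain the condition
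\begin{quote}
$(\dagger)$ the labels of the points of a line $R$ contain $b(R)$, and are otherwise pairwise disjoint.
\end{quote}
A point of $\mS'$ is {\em unused} if it is in no label and has not been discarded in operation 5. Only unused points are ever added to an existing label. Start with one point, labelled by a singleton, and apply the following operations.

\begin{itemize}
\item[1.] Given $O$ and a line of $\mS'$ missing $[O]$, add to $[O]$ an unused point of that line which is collinear with no point of $[O]$.
\item[2.] Given $R$ and a point $q \in F(b(R))$ in no label on $R$, put a new point on $R$ with label $\{b(R),q\}$.
\item[3.] Given $O$ and $p \in [O]$, add a new line through $O$ with base point $p$.
\item[4.] Given $O$ and $R$, let $p = b(R)$. If $p \in [O]$, put two new points with label $\{p\}$ on $R$, and add a new line with base point $p$ through these and $O$. If $p \notin [O]$, take an unused $z$ collinear with no point of $[O] \cup \{p\}$. Add $z$ to $[O]$, put a new point with label $\{p,z\}$ on $R$, and join it to $O$ by a new line with base point $z$.
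\item[5.] Given $O$, $O'$ and $g \in \Aut(\mS')$ with $O \ne O'$ or $g \ne 1$, take $z$ collinear with no point of $[O]$, such that $z$ and $g(z)$ are unused, and $g(z) \ne z$ if $g \ne 1$. Add $z$ to $[O]$ and discard $g(z)$, which therefore never enters $[O']$.
\end{itemize}

Each choice only has to avoid finitely many points of a line, or finitely many proper subspaces of $\PG(3,\QQ)$, so it can be made. Each operation preserves $(\dagger)$.

In the limit the labels are ovoids by 1. By 5 they are distinct, and no $g \neq 1$ maps a label to a label. We identify the points with their labels. The lines are rosettes by $(\dagger)$ and 2. Distinct lines are distinct rosettes, since two lines gain no further common points once both exist. Operation 3 gives (a), and operation 4 gives (b) and (c).

It remains to find $\Aut(\mE)$. By (a) and (C), each $p \in \mP'$ is a base point. So the set $\mE_p$ of points of $\mE$ containing $p$ has intersection $\{p\}$ and union $\{p\} \cup F(p)$. Rosettes with two common members have the same base point. Hence, by (c), $\mO \in \mE_{b(R)}$ if and only if some line through $\mO$ has at least two points in common with $R$. So any $\alpha \in \Aut(\mE)$ permutes the sets $\mE_p$, and there is a permutation $g$ of $\mP'$ with $\alpha(\mO) = g(\mO)$ for all $\mO$. Two distinct points of $\mS'$ are noncollinear precisely when some $\mO$ contains both, so $g \in \Aut(\mS')$. Thus $g = 1$ and $\alpha = 1$.
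\eop

\subsection{The quadrangle}

We now realize the geometry $\mE$ of Lemma \ref{rich}.

\medskip
{\em Proof of Theorem \ref{counter}}.\quad
At each stage we have a finite geometry whose incidence graph has no cycle of length less than $8$, with two morphisms $\pi$ and $\gamma$ to $\mE$. Writing $b(L) := b(\pi(L))$, we maintain the condition
\begin{quote}
$(\ddagger)$ $\pi$ and $\gamma$ are injective on the points of each line, and $b$ and $\gamma$ are injective on the lines through each point.
\end{quote}
Start with the empty geometry, and apply the following operations.

\begin{itemize}
\item[1.] Given a line $R$ of $\mE$, add an isolated line with both images equal to $R$.
\item[2.] Add a new point on a given line $L$, with a prescribed $\pi$-image in $\pi(L)$ or a prescribed $\gamma$-image in $\gamma(L)$, not yet taken on $L$. The other image can be chosen since rosettes are infinite.
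\item[3.] Add a new line through a given point $x$, with a prescribed value of $b$ in $\pi(x)$ or a prescribed $\gamma$-image through $\gamma(x)$, not yet taken at $x$. The images can be chosen by (a), since ovoids are infinite.
\item[4.] Given $x$ and $L$ at distance more than $3$ with $b(L) \notin \pi(x)$, add a new point $y$ on $L$ and a new line $N$ through $x$ and $y$. Take the images of $(N,y)$ from (b), applied to $(\pi(x),\pi(L))$ and to $(\gamma(x),\gamma(L))$. In both cases $(\ddagger)$ excludes only finitely many $i$, and new cycles have length at least $5+3$.
\end{itemize}

Let $\mA$ be the limit. Then $\gamma: \mA \to \mE$ is a cover, $\pi$ is surjective and maps the points of each line $L$ bijectively onto $\pi(L)$, and $b$ maps the lines through $x$ bijectively onto $\pi(x)$. Let $\mS$ be the disjoint union of $\mA$ and $\mS'$, where each line $L$ of $\mA$ is also made incident with $b(L)$. A point $x$ of $\mA$ is then collinear with $p \in \mP'$ exactly when $p \in \pi(x)$.

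In $\mS$, each element is incident with $\aleph_0$ others, and two points are on at most one line. We check that a point outside a line is collinear with exactly one of its points. For lines of $\mS'$ this holds because $\mS'$ is a GQ and each $\pi(x)$ is an ovoid. For a line $L$ of $\mA$ and a point of $\mS'$ it holds because $\pi(L)$ is a rosette. Finally, let both $x$ and $L$ be in $\mA$. If $b(L) \notin \pi(x)$, the required point exists by operation 4, and is unique as $\mA$ has no short cycles. If $b(L) \in \pi(x)$, then $b(L)$ is the required point. For if a line $N$ joined $x$ to some $y \in L$, then $b(L) \in \pi(x) \cap \pi(y) = \{b(N)\}$, contradicting $(\ddagger)$ at $y$.

So $\mS$ is a thick GQ, in which $\mS'$ is full and a geometric hyperplane. Its geometry of subtended ovoids is $\mE$, and its natural projection is $\pi$. By (c), some ovoid lies on two rosettes with the same base point, so by (A) the map $\pi$ is not a cover.
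\eop

\end{document}
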